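\documentclass[11pt, a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{{\varepsilon}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\title{On the number of boxes in a point set and Gowers norms\\ on algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many $k$-dimensional rectangular boxes, in arbitrary orientation, can have all their vertices in a set of $n$ points in $\R^d$? For rectangles in $\R^2$ and $\R^3$, the exponent follows from theorems of Pach and Sharir and of Apfelbaum and Sharir on right angles. We show that the answer is $n^{k+1-k(k-1)/d+o(1)}$ for all $d\ge 2$ and $k\le d/2+1$. We also determine the exponent for the total number of boxes of all dimensions, in every $\R^d$. It equals $1+\lfloor (d+1)^2/4\rfloor/d$.

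These results follow from a bound on the Gowers $U^k$ norm of an arbitrary finite subset of a real algebraic variety. For varieties without lines, the exponent in this bound is best possible for every $k$ and every dimension. No assumption on the spacing of the points is needed.
\end{abstract}

\section{Introduction}

A classical group of questions in discrete geometry, going back to Erd\H os and Purdy \cite{EP}, asks how often a configuration with a given metric property can occur among $n$ points (see \cite[Chapter 6]{BMP}). One of the few properties for which the answer is known is that of forming a right angle. Pach and Sharir \cite{PS} proved that $n$ points in the plane span $O(n^2\log n)$ right angles, and Apfelbaum and Sharir \cite{ApS} proved the bound $O(n^{7/3})$ in $\R^3$. The same bounds follow for the number of rectangles, and the integer grid shows that both exponents are correct.

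This approach to rectangles stops working in dimension $4$. The points $(-1,0,s,0)$ and $(1,0,0,t)$ are seen at a right angle from every point $(\cos\theta,\sin\theta,0,0)$, so $n$ points in $\R^4$ may span $\Omega(n^3)$ right angles. In higher dimensions it is also natural to replace rectangles by boxes. A \emph{$k$-box} is a set of the form
\[\{x+\omega_1u_1+\dots+\omega_ku_k\ :\ \omega\in\{0,1\}^k\},\]
where $u_1,\dots,u_k$ are nonzero pairwise orthogonal vectors. The problem of finding boxes in a point set in $\R^d$ was studied by van Kreveld and de Berg \cite{KB}. Let $\mathrm B(d,k,n)$ be the maximum number of $k$-boxes contained in a set of $n$ points in $\R^d$. The trivial upper bound is $n^{k+1}$. As far as we know, the exponent of $\mathrm B(d,k,n)$ has not been determined for any $d\ge k\ge 3$.

Put
\[e(k,d):=k+1-\frac{k(k-1)}{d}.\]
Our first result is the following.

\begin{theorem}\label{boxes}
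Let $d\ge 2$, $2\le k\le d/2+1$ and $\eps>0$. Then
\[\mathrm B(d,k,n)=\Omega_d\big(n^{e(k,d)}\big)\qquad\text{and}\qquad \mathrm B(d,k,n)=O_{d,\eps}\big(n^{e(k,d)+\eps}\big).\]
If $k\le (d+1)/2$, then the factor $n^{\eps}$ can be replaced by $(\log n)^{O_d(1)}$.
\end{theorem}

For example, the maximum number of $3$-boxes is $n^{4-6/d+o(1)}$ for every $d\ge 4$. Let $\mathrm B(d,n)$ be the maximum total number of boxes, of all dimensions, in a set of $n$ points in $\R^d$. For this quantity we find the exponent for every $d$.

\begin{theorem}\label{total}
For every fixed $d\ge 2$ we have $\mathrm B(d,n)=n^{1+\frac1d\lfloor (d+1)^2/4\rfloor+o(1)}$.
\end{theorem}

We do not determine the exponent of $\mathrm B(d,k,n)$ for an individual $k>d/2+1$. In this range our only upper bound is the one in Theorem~\ref{total}. We expect that the formula does not change.

\begin{conjecture}
For all $2\le k\le d$ we have $\mathrm B(d,k,n)=n^{e(k,d)+o(1)}$.
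\end{conjecture}

The smallest open case is $d=k=3$. Here the axis-parallel boxes of a grid give $\Omega(n^2)$, and our upper bound is $O(n^{7/3+\eps})$.

\bigskip
\noindent\textbf{Gowers norms of subsets of varieties}\medskip

A \emph{$k$-cube} in a finite set $A\subset\R^N$ is a tuple $(x;h_1,\dots,h_k)$ of vectors such that all the \emph{vertices} $x+\omega_1h_1+\dots+\omega_kh_k$, $\omega\in\{0,1\}^k$, belong to $A$. The vectors $h_i$ may be zero or linearly dependent. We write $Q_k(A)$ for the number of $k$-cubes in $A$. Thus $Q_0(A)=|A|$ and $Q_k(A)\le |A|^{k+1}$. For $k\ge 1$, the number $Q_k(A)^{1/2^k}$ is the Gowers $U^k$ norm \cite{Gow} of the indicator function of $A$, taken with respect to counting measure. The map $x\mapsto(x,|x|^2)$ turns $k$-boxes in $\R^d$ into $k$-cubes on a paraboloid in $\R^{d+1}$.

The quantity $Q_2(A)$ is the additive energy of $A$. Bourgain and Demeter \cite{BD} derived from their decoupling theorem energy bounds for well-separated subsets of curved surfaces, and asked whether the separation is needed. Cushman, Demeter and Wu \cite{CDW} recently removed it for the three-fold energy on convex curves. Jing and Wu \cite{JW} proved that $Q_2(A)=O(|A|^{2+\eps})$ for finite subsets of an algebraic surface in $\R^3$ that do not concentrate on lines, and Hu \cite{Hu} obtained energy bounds on more general varieties of bounded degree. The last two papers are the closest to ours. We make no claim of novelty for $k=2$; our contribution concerns $k\ge 3$.

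By a \emph{variety} we mean a Zariski closed subset of $\CC^N$. Its \emph{degree} is the sum of the degrees of its irreducible components. A \emph{flat} is an affine subspace of $\R^N$. For $m\ge 1$ put
\[\alpha(k,m):=\max_{0\le j\le k}e(j,m).\]
Note that $\alpha(k,m)\le k+1$, and that $\alpha$ is nondecreasing in both variables. Since
\begin{equation}\label{increment}
e(j,m)-e(j-1,m)=1-\frac{2(j-1)}{m},
\end{equation}
the maximum is attained at $j=\min\{k,\lfloor m/2\rfloor+1\}$.

\begin{theorem}\label{variety}
For all $N\ge 1$, $k\ge 0$ and $\eps>0$ there is a constant $C$ such that the following holds. Let $1\le m\le N$, $\delta\ge 2$ and $\tau\ge 1$ be integers, and let $V\subseteq\CC^N$ be a variety of dimension at most $m$ and degree at most $\delta$. Let $A\subseteq V\cap\R^N$ be a set of $n$ points, at most $\tau$ of which lie on any flat contained in $V$. Then
\[Q_k(A)\le \delta^{C}\,\tau^{\,k+1-\alpha(k,m)}\,n^{\alpha(k,m)+\eps}.\]
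\end{theorem}

If $V$ contains no real line, as is the case for spheres and paraboloids, then we can take $\tau=1$. The exponent $\alpha(k,m)$ is best possible for all $k$ and $m$, see Section~\ref{secboxes}.

\bigskip
\noindent\textbf{Structure}\medskip

The rest of the paper is organised as follows.
\begin{itemize}
\item In Section~\ref{secfurther} we state a refinement of Theorem~\ref{variety} and two corollaries.
\item In Section~\ref{sectools} we collect the algebraic tools and outline the argument.
\item In Section~\ref{secrec} we prove a recurrence for $Q_k$.
\item In Section~\ref{secsolve} we solve it, proving Theorems~\ref{variety} and~\ref{polylog}.
\item In Section~\ref{secboxes} we prove Theorems~\ref{boxes} and~\ref{total}.
\item In Section~\ref{seccor} we prove the corollaries.
\end{itemize}

\subsection{Further results}\label{secfurther}

When the maximum defining $\alpha(k,m)$ is attained only at $j=k$, the loss in Theorem~\ref{variety} can be reduced.

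\begin{theorem}\label{polylog}
Let $V$ be a variety of dimension $m$ that contains no real line, and let $2\le k\le (m+1)/2$. Then every set $A$ of $n\ge 2$ real points of $V$ satisfies $Q_k(A)\le C n^{e(k,m)}(\log_2 n)^{C}$, where $C=C(V,k)$.
\end{theorem}

For a finitely supported function $f:\R^N\to\R$, the Gowers norm is defined by
\[\|f\|_{U^k}^{2^k}:=\sum_{x,h_1,\dots,h_k}\ \prod_{\omega\in\{0,1\}^k}f(x+\omega_1h_1+\dots+\omega_kh_k).\]
It is always bounded by the $\ell^p$ norm with $p=2^k/(k+1)$, see \cite{ET}. On a variety without lines, a larger $p$ suffices.

\begin{corollary}\label{lp}
Let $V$ be a variety of dimension $m\ge 1$ that contains no real line, let $k\ge 2$ and $1\le p<2^k/\alpha(k,m)$. Then $\|f\|_{U^k}=O_{V,k,p}(\|f\|_{\ell^p})$ for all finitely supported functions $f$ on $V\cap\R^N$. For the paraboloid this fails if $p>2^k/\alpha(k,m)$.
\end{corollary}

Van Kreveld and de Berg \cite{KB} showed that a $d$-box among $n$ points in $\R^d$ can be found in time $O(n^d\log n)$. Our bounds reduce the exponent to $d/4+O(1)$.

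\begin{corollary}\label{algorithm}
All boxes in a set of $n$ points in $\R^d$ can be listed on a real RAM in time $O_{d,\eps}\big(n^{1+\frac1d\lfloor (d+1)^2/4\rfloor+\eps}\big)$.
\end{corollary}

\section{Polynomial partitions}\label{sectools}

We write $Z(q)$ for the zero set of a polynomial $q$. We use three known results. The first is the partitioning theorem of Guth and Katz.

\begin{thm}[\cite{GK}]\label{GKthm}
For every set of $n$ points in $\R^m$ and every integer $D\ge 1$ there is a nonzero real polynomial $p$ of degree at most $D$ such that $\R^m\setminus Z(p)$ has $O_m(D^m)$ connected components, each containing $O_m(n/D^m)$ of the points.
\end{thm}

\begin{thm}[\cite{Heintz}]\label{bezout}
Any two varieties satisfy $\deg(X\cap Y)\le\deg X\cdot\deg Y$. A variety of degree $\Delta$ is the common zero set of polynomials of degree at most $\Delta$.
\end{thm}

\begin{thm}[\cite{BB}]\label{cells}
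Let $X\subseteq\CC^N$ be a variety of dimension at most $s$ and degree at most $\Delta$, and let $q$ be a real polynomial of degree at most $E$, where $\Delta,E\ge 1$. Then $(X\cap\R^N)\setminus Z(q)$ has $O_N(\Delta^NE^s)$ connected components.
\end{thm}

Barone and Basu \cite{BB} prove this bound for real algebraic sets of real dimension at most $s$ that are defined by polynomials of degree at most $\Delta$. The set $X\cap\R^N$ is of this kind: take the real and imaginary parts of the polynomials from Theorem~\ref{bezout}.

We transfer Theorem~\ref{GKthm} to a variety by the usual projection argument.

\begin{lemma}\label{partition}
Let $V$, $m$, $\delta$ and $A$ be as in Theorem~\ref{variety}, and let $D\ge 1$ be an integer. There are a real polynomial $q$ of degree at most $D$ and a partition $A=A_0\cup A_1\cup\dots\cup A_r$ such that the following hold.
\begin{enumerate}
\item[(i)] $A_0=A\cap Z(q)$, and $V\cap Z(q)$ has dimension at most $m-1$ and degree at most $\delta D$.
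\item[(ii)] $r=O_N(D^m)$, and $|A_t|=O_N(n/D^m)$ for $t\ge 1$.
\item[(iii)] Points of $A$ in the same connected component of $\R^N\setminus Z(q)$ belong to the same part.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth point on each $m$-dimensional component of $V$. The linear maps $\CC^N\to\CC^m$ that are injective on $A$ and on the tangent space at each of these points form a nonempty Zariski open set. Hence some such map $\pi$ has real coefficients. The image under $\pi$ of each $m$-dimensional component is Zariski dense in $\CC^m$.

Apply Theorem~\ref{GKthm} to $\pi(A)$ and put $q:=p\circ\pi$. Then $q$ does not vanish identically on any $m$-dimensional component of $V$. Together with Theorem~\ref{bezout}, this gives (i). Group the points of $A\setminus Z(q)$ according to the component of $\R^m\setminus Z(p)$ that contains their image. This gives (ii) and (iii).
\end{proof}

\subsection{Overview of the proofs}

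We partition $A$ by a polynomial of bounded degree and use induction inside the parts, in the manner of Solymosi and Tao \cite{ST}. Most cubes have vertices in many different parts, so we have to compare all cubes with those contained in a single part.

We do this one direction at a time, by the repeated use of the Cauchy--Schwarz inequality that underlies the Gowers norms \cite{Gow}. A $k$-cube is a pair of translates of a $(k-1)$-cube. Once the $k-1$ edge vectors are fixed, we expect the possible positions of this cube to form a variety of dimension $m-k+1$. Along such a variety, the vertices can be distributed among the parts in only $O(D^{m-k+1})$ ways. At the cost of this factor, we may require that both translates are distributed in the same way. After $k$ rounds the whole cube lies in one part, and we have paid $O(D^{k(m-k+1)})$. As there are $O(D^m)$ parts, this leads to the exponent $1+k(m-k+1)/m=e(k,m)$.

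The dimension can be larger than expected, for example when an edge vector is zero. We show that in this case one of the edge vectors is almost determined by the rest of the cube. Such cubes are counted by induction on $k$.

\section{The recurrence}\label{secrec}

In this section $V$, $m$, $\delta$, $\tau$ and $A$ are as in Theorem~\ref{variety}, and $k\ge 1$. The letter $C$ denotes constants that depend only on $N$ and $k$ and may change from line to line. Since $\delta\ge 2$, constant factors can be absorbed into $\delta^C$.

\subsection{Regular cubes}

Given $h_1,h_2,\ldots\in\R^N$, define varieties $X_j=X_j(h_1,\dots,h_j)$ as follows. Put $X_0:=V$, and let $X_j$ be the union of those irreducible components of
\[X_{j-1}\cap(X_{j-1}-h_j)\]
that have dimension at most $m-j$. In particular, $X_j$ is empty for $j>m$. We have $X_j\subseteq V$, and $\deg X_j\le\delta^{2^j}$ by Theorem~\ref{bezout}.

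\begin{definition}
A $j$-cube $(x;h_1,\dots,h_j)$ in $A$ is \emph{regular} if $x\in X_j(h_1,\dots,h_j)$, and \emph{irregular} otherwise.
\end{definition}

\begin{lemma}\label{irregular}
The number of $k$-cubes $(x;h_1,\dots,h_k)$ in $A$ for which $(x;h_1,\dots,h_{k-1})$ is irregular is at most $\delta^C\tau\,Q_{k-1}(A)$.
\end{lemma}

\begin{proof}
Take such a cube. Let $j$ be the smallest index for which there is a vertex $y=x+\sum_{l>j}\omega_lh_l$ such that $(y;h_1,\dots,h_j)$ is irregular. We have $j\le k-1$ by assumption, and $j\ge 1$ since $A\subseteq X_0$.

By the minimality of $j$, both $y$ and $y+h_j$ belong to $X_{j-1}$. As $y\notin X_j$, the point $y$ lies on an irreducible component $W$ of $X_{j-1}\cap(X_{j-1}-h_j)$ of dimension at least $m-j+1$. But $\dim X_{j-1}\le m-j+1$. Hence both $W$ and $W':=W+h_j$ are irreducible components of $X_{j-1}$.

The group $G:=\{h\in\R^N: W+h=W\}$ is a linear subspace. Indeed, if $h\in G$ and $w\in W$, then $W$ contains $w+th$ for all integers $t$, and therefore for all real $t$. It follows that
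\[F:=\{y+h\ :\ h\in\R^N,\ W+h=W'\}\]
is a translate of $G$, and so a flat. It contains the point $y+h_j$ of $A$. Moreover, $F\subseteq W'\subseteq V$ because $y\in W$. Thus, given $y$, $W$ and $W'$, there are at most $\tau$ possibilities for $h_j$.

We can now count the cubes. Choose $j$, and then the $(k-1)$-cube obtained by deleting $h_j$, in at most $kQ_{k-1}(A)$ ways. This determines $X_{j-1}$ and leaves at most $2^k$ choices for $y$. There are at most $(\deg X_{j-1})^2\le\delta^{2^k}$ choices for $W$ and $W'$, and then at most $\tau$ choices for $h_j$.
\end{proof}

\subsection{Moving a cube into one part}

\begin{lemma}\label{recurrence}
The partition from Lemma~\ref{partition} satisfies
\begin{equation}\label{rec}
Q_k(A)\le C\,Q_k(A_0)+(\delta D)^C\tau\,Q_{k-1}(A)+\delta^CD^{k(m-k+1)}\sum_{t=1}^rQ_k(A_t).
\end{equation}
\end{lemma}

\begin{proof}
Put $A':=A\setminus A_0$. The triangle inequality for the $U^k$ norm \cite{Gow} gives
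\begin{equation}\label{triangle}
Q_k(A)\le 2^{2^k}\big(Q_k(A_0)+Q_k(A')\big).
\end{equation}
We say that a direction $l$ of a cube in $A'$ is \emph{short} if any two vertices whose indices $\omega$ differ only in the coordinate $l$ lie in the same part. For $0\le i\le k$, let $R_i$ be the number of $k$-cubes in $A'$ in which the directions $1,\dots,i$ are short. Then
\[R_0=Q_k(A')\qquad\text{and}\qquad R_k=\sum_{t=1}^rQ_k(A_t).\]

\textbf{Round $i$.} We bound $R_{i-1}$ in terms of $R_i$. For a tuple $\mathbf h=(h_l)_{l\ne i}$ of $k-1$ vectors, let $Y(\mathbf h)$ be the set of those $x$ for which $(x;\mathbf h)$ is a $(k-1)$-cube in $A'$ with the directions $1,\dots,i-1$ short. A cube counted by $R_{i-1}$ is the same as a tuple $\mathbf h$ together with an ordered pair of points $x,x+h_i\in Y(\mathbf h)$. Therefore
\[R_{i-1}=\sum_{\mathbf h}|Y(\mathbf h)|^2.\]
The \emph{label} of $x\in Y(\mathbf h)$ is the ordered list of the $2^{k-1}$ parts that contain the vertices of $(x;\mathbf h)$. Let $Y(\mathbf h,\lambda)$ be the set of points of $Y(\mathbf h)$ with label $\lambda$. The direction $i$ is short if and only if $x$ and $x+h_i$ have the same label, so
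\[R_i=\sum_{\mathbf h}\sum_\lambda|Y(\mathbf h,\lambda)|^2.\]

Split $Y(\mathbf h)$ into $Y^{\rm reg}(\mathbf h)$ and $Y^{\rm irr}(\mathbf h)$ according to whether $(x;\mathbf h)$ is regular. Then
\[|Y(\mathbf h)|^2\le|Y^{\rm reg}(\mathbf h)|^2+2|Y^{\rm irr}(\mathbf h)|\,|Y(\mathbf h)|.\]
By Lemma~\ref{irregular}, applied with $h_i$ listed last, the sum of the second term over all $\mathbf h$ is at most $\delta^C\tau Q_{k-1}(A)$.

For the first term, consider the polynomial
\[q_{\mathbf h}(x):=\prod_{\omega}q\Big(x+\sum_{l\ne i}\omega_lh_l\Big),\]
where the product is over the $2^{k-1}$ choices of $\omega$. Its degree is at most $2^{k-1}D$. The set $Y^{\rm reg}(\mathbf h)$ is contained in $(X_{k-1}(\mathbf h)\cap\R^N)\setminus Z(q_{\mathbf h})$. When $x$ ranges over a connected component of the latter set, each point $x+\sum_{l\neq i}\omega_lh_l$ stays in one component of $\R^N\setminus Z(q)$. By Lemma~\ref{partition}(iii), all points of $Y^{\rm reg}(\mathbf h)$ in one component have the same label. Hence, by Theorem~\ref{cells}, at most $\delta^CD^{m-k+1}$ labels occur on $Y^{\rm reg}(\mathbf h)$. (If $m-k+1<0$, this holds because $X_{k-1}(\mathbf h)$ is empty.) The Cauchy--Schwarz inequality gives
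\[|Y^{\rm reg}(\mathbf h)|^2\le\delta^CD^{m-k+1}\sum_\lambda|Y(\mathbf h,\lambda)|^2.\]
Summing over $\mathbf h$, we obtain
\[R_{i-1}\le\delta^CD^{m-k+1}R_i+\delta^C\tau\,Q_{k-1}(A).\]

\textbf{Combining the rounds.} These inequalities for $i=1,\dots,k$ give
\[R_0\le\delta^CD^{k(m-k+1)}R_k+(\delta D)^C\tau\,Q_{k-1}(A).\]
Together with \eqref{triangle}, this proves \eqref{rec}.
\end{proof}

\section{Proofs of Theorems~\ref{variety} and~\ref{polylog}}\label{secsolve}

\begin{proof}[Proof of Theorem~\ref{variety}]
Fix $N$ and $\eps$. We use induction on $k+m$. The case $k=0$ is trivial, since $Q_0(A)=n$ and $\alpha(0,m)=1$. Let $k\ge 1$, fix $V$, $\delta$ and $\tau$, and put
\[\alpha:=\alpha(k,m),\qquad \Phi(n):=\tau^{k+1}(n/\tau)^{\alpha}n^{\eps}.\]
Below, $C_1,\dots,C_4$ depend only on $N$, $k$ and $\eps$. By a second induction, on $n$, we show that $Q_k(A)\le K\Phi(n)$, where $K$ is chosen at the end of the proof.

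If $n\le\tau$, then $Q_k(A)\le n^{k+1}\le\Phi(n)$, because $\alpha\le k+1$. Let $n>\tau$. We apply Lemma~\ref{recurrence} with $D=\delta^{C_1}$, where $C_1$ is a large integer. In particular, $C_1$ is so large that $|A_t|<n$ for all $t\ge 1$.

By the induction on $n$ and Lemma~\ref{partition}(ii), the last term in \eqref{rec} is at most
\[\delta^{C_2}D^{k(m-k+1)+m-m(\alpha+\eps)}K\Phi(n),\]
where $C_2$ does not depend on $C_1$. Since
\begin{equation}\label{identity}
m\alpha\ge m\,e(k,m)=m+k(m-k+1),
\end{equation}
this is at most $\delta^{C_2}D^{-\eps}K\Phi(n)$. We fix $C_1\ge(C_2+1)/\eps$, so that the last term is at most $K\Phi(n)/2$.

The set $A_0$ lies on the variety $V\cap Z(q)$, which has degree at most $\delta D$. Every flat contained in this variety is contained in $V$. If $m=1$, the variety is finite, and $Q_k(A_0)\le(\delta D)^{k+1}$. If $m\ge 2$, the induction on $k+m$ gives
\[Q_k(A_0)\le(\delta D)^{C_3}\tau^{k+1}(n/\tau)^{\alpha(k,m-1)}n^\eps.\]
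In both cases, the same induction gives
\[\tau\,Q_{k-1}(A)\le\delta^{C_3}\tau^{k+1}(n/\tau)^{\alpha(k-1,m)}n^\eps.\]
As $n/\tau>1$ and $\alpha(\cdot,\cdot)$ is nondecreasing, the first two terms in \eqref{rec} sum to at most $\delta^{C_4}\Phi(n)$. Thus $Q_k(A)\le(\delta^{C_4}+K/2)\Phi(n)$, and the induction closes with $K:=2\delta^{C_4}$.
\end{proof}

The polynomial dependence on $\delta$ allows us to use a partition whose degree is a small power of $n$.

\begin{proof}[Proof of Theorem~\ref{polylog}]
Here $\tau=1$, $m\ge 3$, and all constants may depend on $V$ and $k$. Put $\alpha:=e(k,m)$. By \eqref{increment}, the numbers $e(0,m),\dots,e(k,m)$ are strictly increasing, so $\alpha(k-1,m)<\alpha$. We also have $e(j,m-1)\le e(j,m)$ for all $j$, with strict inequality for $j=k\ge 2$. Hence $\alpha(k,m-1)<\alpha$ as well. By Theorem~\ref{variety}, there are constants $\gamma,C_1>0$ such that, for every $D\ge 2$, the first two terms in \eqref{rec} sum to at most $D^{C_1}n^{\alpha-\gamma}$.

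Let $F(n)\ge 1$ be the supremum of $Q_k(A)/|A|^\alpha$ over all nonempty sets $A\subseteq V\cap\R^N$ with at most $n$ points. Take a set $A$ of $n$ points and put $D:=\lceil n^c\rceil$, where $c:=\min\{\gamma/C_1,1/(2m)\}$. The first two terms in \eqref{rec} are $O(n^\alpha)$. For large $n$, each part $A_t$ with $t\ge 1$ has $O(n/D^m)\le n^{1-c}$ points. By the equality in \eqref{identity}, the last term is $O(F(n^{1-c})\,n^\alpha)$. Since $F$ is nondecreasing, we get
\[F(n)\le C_2F(n^{1-c})\]
for some constant $C_2$ and all $n\ge 2$. After $O(1+\log\log(n+2))$ applications of this inequality the argument drops below $2$, and the theorem follows.
\end{proof}

\section{Proofs of Theorems~\ref{boxes} and~\ref{total}}\label{secboxes}

\textbf{Upper bounds.} Let $P\subset\R^d$ be a set of $n$ points and put $\widehat P:=\{(x,|x|^2):x\in P\}$. This set lies on the variety $x_{d+1}=x_1^2+\dots+x_d^2$, which has dimension $d$ and degree $2$, and contains no real line. If $u_1,\dots,u_k$ are pairwise orthogonal, then for all $\omega\in\{0,1\}^k$ we have
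\[\Big|x+\sum_i\omega_iu_i\Big|^2=|x|^2+\sum_i\omega_i\big(2\langle x,u_i\rangle+|u_i|^2\big).\]
So every $k$-box in $P$ is the projection of the vertex set of a $k$-cube in $\widehat P$, with edge vectors $h_i=(u_i,2\langle x,u_i\rangle+|u_i|^2)$. By Theorem~\ref{variety}, the number of $k$-boxes in $P$ is at most
\begin{equation}\label{upper}
Q_k(\widehat P)=O_{d,k,\eps}\big(n^{\alpha(k,d)+\eps}\big).
\end{equation}
For $k\le d/2+1$ we have $\alpha(k,d)=e(k,d)$. This gives the upper bound in Theorem~\ref{boxes}, and Theorem~\ref{polylog} gives its refinement. Since $e(j,d)=1+j(d+1-j)/d$, for every $k$ we have
\[\alpha(k,d)\le e(\lfloor d/2\rfloor+1,d)=1+\frac1d\Big\lfloor\frac{(d+1)^2}{4}\Big\rfloor.\]
Summing \eqref{upper} over $k\le d$, we obtain the upper bound in Theorem~\ref{total}.

\medskip
\noindent\textbf{Lower bounds.} Let $d\ge 1$ and $1\le k\le d/2+1$. We count boxes in an integer grid, using the pigeonhole argument of Siegel's lemma. Let $L$ be a positive integer and put $L_j:=(6d)^jL$.

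Suppose that $0\le j<k$ and that we have chosen nonzero pairwise orthogonal integer vectors $u_1,\dots,u_j\in[-L_j,L_j]^d$. On the set $\{1,\dots,L_{j+1}\}^d$, the map $v\mapsto(\langle v,u_1\rangle,\dots,\langle v,u_j\rangle)$ takes at most $(3dL_jL_{j+1})^j$ values. Since $2j\le d$, one of its fibres has at least
\[\frac{L_{j+1}^{\,d}}{(3dL_jL_{j+1})^j}=2^{d-j}(3dL_j)^{d-2j}\ge 2L^{d-2j}\]
points. Subtracting one point of this fibre from the others, we get at least $L^{d-2j}$ nonzero integer vectors $u_{j+1}\in[-L_{j+1},L_{j+1}]^d$ that are orthogonal to $u_1,\dots,u_j$.

In this way we obtain at least $\prod_{j=0}^{k-1}L^{d-2j}=L^{kd-k(k-1)}$ tuples $(u_1,\dots,u_k)$. Each of them, together with any $x\in\{1,\dots,L\}^d$, defines a $k$-box in a fixed grid with $O_d(L^d)$ points. Each box arises at most $2^kk!$ times. So the grid contains $\Omega_d(L^{d\,e(k,d)})$ $k$-boxes. We take the largest $L$ for which the grid has at most $n$ points, and add arbitrary points to reach $n$. This proves the lower bound in Theorem~\ref{boxes}. The case $k=\lfloor d/2\rfloor+1$ gives the lower bound in Theorem~\ref{total}. \qed

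\medskip
Appending a zero vector to a cube shows that $Q_k\ge Q_{k-1}$. Hence, for $d=m$, the lifted grid has $\Omega(n^{\alpha(k,m)})$ $k$-cubes for every $k$. This shows that the exponent in Theorem~\ref{variety} cannot be lowered.

\section{Proofs of the corollaries}\label{seccor}

\begin{proof}[Proof of Corollary~\ref{lp}]
We may assume that $f\ge 0$ and $\|f\|_{\ell^p}=1$. For $j\ge 1$, let $S_j$ be the set on which $2^{-j}<f\le 2^{1-j}$. Then $|S_j|\le 2^{jp}$. Choose $\eps>0$ so that $\theta:=p(\alpha(k,m)+\eps)/2^k<1$. By the triangle inequality and Theorem~\ref{variety},
\[\|f\|_{U^k}\le\sum_{j\ge 1}2^{1-j}Q_k(S_j)^{1/2^k}=O\Big(\sum_{j\ge 1}2^{(\theta-1)j}\Big)=O(1).\]
The indicator functions of the lifted grids from Section~\ref{secboxes} show that the inequality fails on the paraboloid for $p>2^k/\alpha(k,m)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{algorithm}]
We list the $k$-cubes of $\widehat P$ for $k=0,1,\dots,d$ in turn. Given the list of $(k-1)$-cubes, sort it by $(h_1,\dots,h_{k-1})$. The $k$-cubes correspond to the ordered pairs of entries with the same key. For each of them, we check in constant time whether its projection to $\R^d$ is a $k$-box, and we remove repetitions by sorting. The total time is $O_d(Q_d(\widehat P)\log n)$, and the statement follows from \eqref{upper}.
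\end{proof}

\end{document}
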